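\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{question}{Swanson's Question}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\coinv}{\mathrm{coinv}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sym}{\mathrm{Sym}}
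\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title{Tanisaki filtrations of superspace harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space $SH_n$ of $\symm_n$-harmonic differential forms is generated under differentiation by $2^{n-1}$ alternating forms $d_K\delta_n$, and its character is a sum of $2^{n-1}$ Hall--Littlewood functions. Swanson asked whether these generators can be ordered so that the successive quotients of the resulting filtration are Tanisaki quotients, that is, cohomology rings of Springer fibers. We answer this question in the negative: no such order exists for $n=15$. We also prove that, for every $n$, the filtration does exist after a change of basis in the span of the $d_K\delta_n$. In fact, filtering $SH_n$ by the degrees of its generators gives a direct sum of Tanisaki quotients, one for each composition of $n$.
\end{abstract}

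\maketitle

\section{Introduction}
\label{sec:Introduction}

Fix a field $\FF$ of characteristic zero, and let the symmetric group $\symm_n$ permute the variables of $S:=\FF[x_1,\dots,x_n]$. The symmetric polynomials without constant term generate the {\em coinvariant ideal} $I_n\subseteq S$. Each partition $\lambda\vdash n$ determines a {\em Tanisaki ideal} $\III_\lambda\supseteq I_n$ and a {\em Tanisaki quotient}
\begin{equation}
R_\lambda:=S/\III_\lambda .
\end{equation}
By work of De Concini--Procesi \cite{DP} and Tanisaki \cite{Tanisaki}, this is the cohomology ring of the Springer fiber of Jordan type $\lambda$. Its graded character is the Hall--Littlewood function $\widetilde H_\lambda(\xx;q)$; see Garsia--Procesi \cite{GP}.

Adjoining anticommuting variables gives the {\em superspace ring} $\Omega_n:=S\otimes\wedge\{\theta_1,\dots,\theta_n\}$, on which $\symm_n$ acts diagonally. Degree in the $x$'s is called {\em bosonic} and degree in the $\theta$'s {\em fermionic}. Let $SI_n\subseteq\Omega_n$ be the ideal generated by the invariants without constant term. The {\em superspace coinvariant ring} is $SR_n:=\Omega_n/SI_n$, and its inverse system is the {\em superharmonic space} $SH_n:=SI_n^\perp$. Polynomials act on $SH_n$ as differential operators, an action denoted by $\odot$.

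Let $\delta_n:=\prod_{a<b}(x_a-x_b)$, and for $K=\{i_1<\dots<i_c\}\subseteq[n-1]$ put
\begin{equation}
d_K:=d_{i_1}\cdots d_{i_c},\qquad\text{where}\qquad d_i:=\sum_{l=1}^n\theta_l\,(\partial/\partial x_l)^i .
\end{equation}
Confirming a conjecture of Swanson and Wallach \cite{SW2}, Rhoades and Wilson \cite{RW} proved that
\begin{equation}
\label{eq:generation}
SH_n=\sum_{K\subseteq[n-1]}S\odot d_K\delta_n .
\end{equation}
Murai, Rhoades, and Wilson \cite{MRW} then proved the Fields Conjectures, which give the character of $SH_n$. Combined with a formula of Haglund--Rhoades--Shimozono \cite{HRS}, their theorem reads
\begin{equation}
\label{eq:HL}
\grFrob(SH_n;q,z)=\sum_{\alpha\models n}q^{\deg(\alpha)}z^{n-\ell(\alpha)}\cdot\omega\widetilde H_{\lambda(\alpha)}(\xx;q^{-1}).
\end{equation}
Here $\alpha$ runs over compositions of $n$, the partition $\lambda(\alpha)$ is obtained by sorting $\alpha$, and $\deg(\alpha)$ is defined in Section~\ref{sec:Background}.

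Both \eqref{eq:generation} and \eqref{eq:HL} have $2^{n-1}$ terms. Moreover, each term of \eqref{eq:HL} is the character of a cyclic module with an alternating generator and a Tanisaki annihilator. This led Swanson \cite{Swanson} to ask whether the two formulas match term by term.

\begin{question}
Can the subsets of $[n-1]$ be listed as $K_1,K_2,\dots$ and matched bijectively with the compositions $\alpha^{(1)},\alpha^{(2)},\dots$ of $n$ so that, for every $m$, the $S$-module
\begin{equation}
\label{eq:quotients}
\Big(\sum_{i\le m}S\odot d_{K_i}\delta_n\Big)\Big/\Big(\sum_{i<m}S\odot d_{K_i}\delta_n\Big)
\end{equation}
has annihilator exactly $\III_{\lambda(\alpha^{(m)})}$?
\end{question}

Swanson called the identities needed for a positive answer {\em Tanisaki witness relations}. He found two explicit families of them and obtained the filtration in fermionic degree one. Since then, bases and characters have been determined for $SR_n$ \cite{ACKMR,MRW,RW} and for its wreath product analogs \cite{BCJLR,BR}. These results do not say how the submodules in \eqref{eq:generation} overlap. To our knowledge the question has remained open, and it was not known whether $SH_n$ has any filtration by Tanisaki quotients for general $n$.

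Our first result produces such a filtration. Let $A_n$ be the linear span of the forms $d_K\delta_n$.

\begin{mainthm}
\label{thm:A}
For every $n$, the space $A_n$ has a basis $\{g_\alpha:\alpha\models n\}$, with $g_\alpha$ of bosonic degree $\deg(\alpha)$ and fermionic degree $n-\ell(\alpha)$, which has the following property. If the compositions of $n$ are listed in any order $\prec$ along which $\deg$ weakly increases, then
\[
\Big(\sum_{\beta\preceq\alpha}S\odot g_\beta\Big)\Big/\Big(\sum_{\beta\prec\alpha}S\odot g_\beta\Big)
\]
has annihilator exactly $\III_{\lambda(\alpha)}$ for every $\alpha$.
\end{mainthm}

This follows from a stronger direct sum decomposition, Theorem~\ref{thm:splitting}. Our second result shows that the change of basis cannot be avoided.

\begin{mainthm}
\label{thm:B}
Swanson's Question has a negative answer. For $n=15$, there is no ordering of the subsets of $[n-1]$ for which the annihilator of every quotient \eqref{eq:quotients} is a Tanisaki ideal.
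\end{mainthm}

The obstruction comes from partitions of the same length which are incomparable in dominance order. Where there are none, the original generators do work. This covers fermionic degrees at most $5$ for all $n$, and all fermionic degrees for $n\le 8$ (Theorem~\ref{thm:chain}).

We prove Theorem~\ref{thm:A} by adapting the central argument of \cite{MRW}. There, the dimension of a parabolically antisymmetrized piece of $SR_n$ is bounded above by a spanning set. It is bounded below in the inverse system by a triangular family of determinantal elements, and the two bounds agree. We apply this scheme to spaces of {\em relations} rather than to $SR_n$ itself. Two additional ideas are needed.
\begin{enumerate}
\item We encode the witness relations involving at most $j$ variables as a subspace $\MMM_j$ of $A_n[t]$. The quotient $\MMM_{j-1}/\MMM_j$ is controlled by antisymmetrizing $SR_n$ over $\symm_j\times\symm_{n-j}$ after setting $x_1=\dots=x_j$. This bounds the codimension of $\MMM_j$ from above.
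\item The leading coefficient of an element of $\MMM_j$ is annihilated by certain products of Vandermonde determinants. We build a basis of the dual of $A_n$ from multiples of such products. This bounds the codimension from below.
\end{enumerate}
Equality of the bounds forces all the required relations to exist, so their coefficients never have to be computed. The triangularity in (2) comes from filtering symmetric polynomials by their vanishing on diagonals, a technique of Stoyanovsky and Feigin \cite{SF}.

{\bf Section~\ref{sec:Background}} fixes notation, and {\bf Section~\ref{sec:SH}} states the results on $SH_n$ that we take from \cite{RW}. The two bounds are established in {\bf Section~\ref{sec:Witness}}. Theorem~\ref{thm:A} and its consequences are proved in {\bf Section~\ref{sec:Main}}, and Theorem~\ref{thm:B} in {\bf Section~\ref{sec:Counter}}. {\bf Section~\ref{sec:Conclusion}} lists some remaining problems.

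\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
We write $[n]:=\{1,\dots,n\}$ and $(q)_r:=(1-q)\cdots(1-q^r)$. A partition $\lambda$ has conjugate $\lambda'$, length $\ell(\lambda)$, and $m_i(\lambda)$ parts equal to $i$. Set
\[
b(\lambda):=\sum_i\binom{\lambda'_i}{2},\qquad D_j(\lambda):=\lambda'_1+\dots+\lambda'_j .
\]
For partitions of the same size, $\mu\trianglelefteq\lambda$ in {\em dominance order} if and only if $D_j(\lambda)\le D_j(\mu)$ for all $j$. We write $\bar\lambda$ for $\lambda$ with its first column removed.

Let $\Comp_{n,k}$ be the set of compositions of $n$ with $k$ parts. It has $\binom{n-1}{k-1}$ elements. For $\alpha\in\Comp_{n,k}$ with $\lambda=\lambda(\alpha)$, put $D_j(\alpha):=D_j(\lambda)$ and
\begin{equation}
\coinv(\alpha):=\#\{a<a':\alpha_a<\alpha_{a'}\},\qquad
\deg(\alpha):=\binom k2+2b(\bar\lambda)+\coinv(\alpha).
\end{equation}
We need three identities:
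\begin{align}
\sum_{\lambda(\alpha)=\lambda}q^{\coinv(\alpha)}&=\frac{(q)_{\ell(\lambda)}}{\prod_{i\geq 1}(q)_{m_i(\lambda)}},\label{eq:macmahon}\\
\sum_{\alpha\in\Comp_{n,k}}\lambda(\alpha)'_j&=k\binom{n-j}{k-1}\qquad(1\le j\le n),\label{eq:count}\\
\sum_{\kappa\vdash c}\frac{q^{2b(\kappa)}}{\prod_{i\geq 1}(q)_{m_i(\kappa)}}&=\frac1{(q)_c}.\label{eq:hall}
\end{align}
The first is MacMahon's. The second counts compositions with a marked part of size at least $j$, by subtracting $j-1$ from that part.

The third is a classical identity of P.~Hall, which follows from a Durfee dissection. The right side enumerates sequences $\tau_1\ge\dots\ge\tau_c\ge0$. Let $r_1$ be maximal with $\tau_{r_1}\ge r_1-1$, delete the first $r_1$ terms, and repeat to define $r_2,r_3,\dots$. The $i$th deleted block is an arbitrary weakly decreasing sequence of $r_i$ integers between $r_i-1$ and $r_{i-1}-1$, where $r_0=\infty$. The sequences with $(r_1,r_2,\dots)=\kappa'$ therefore contribute the term indexed by $\kappa$.

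\subsection{(Super)Commutative algebra}
For $f,g\in\Omega_n$, define $f\odot g$ by letting $x_i$ act as $\partial/\partial x_i$ and $\theta_i$ as the contraction $\partial_i^\theta$. Let $\langle f,g\rangle$ be the constant term of $f\odot g$. This $\symm_n$-invariant form induces a perfect pairing between $SR_n$ and
\[
SH_n=\{g\in\Omega_n: f\odot g=0\text{ for all }f\in SI_n\}.
\]
It satisfies $\langle pf,g\rangle=\langle f,p\odot g\rangle$ for $p\in S$. Put
\[
p_r:=\sum_{i=1}^n x_i^r,\qquad \pi_r:=\sum_{i=1}^n x_i^r\theta_i .
\]
The ideal $SI_n$ contains $p_r$ for $r>0$ and $\pi_r$ for $r\ge0$. Solomon's theorem \cite{Solomon} says that $\Omega_n^{\symm_n}$ is generated as an algebra over $S^{\symm_n}$ by $\pi_0,\dots,\pi_{n-1}$.

For $T\subseteq[n]$, let $e_r(x_T)$, $h_r(x_T)$, and $\Delta(x_T)$ be the elementary symmetric, complete symmetric, and Vandermonde polynomials in the variables indexed by $T$. The congruence $\prod_{i=1}^n(t-x_i)\equiv t^n$ modulo $I_n$ gives $x_a^n\in I_n$ and
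\begin{equation}
\label{eq:congruences}
h_r(x_T)\equiv(-1)^re_r(x_{[n]-T}),\qquad x_a\prod_{l\ne a}(x_a-x_l)\equiv nx_a^n\equiv0\pmod{I_n}.
\end{equation}
Rational functions of $t$ are always expanded in powers of $t^{-1}$. For nonempty $T$ we have
\begin{equation}
\label{eq:partial-fractions}
\frac{1}{\prod_{a\in T}(t-x_a)}=\sum_{r\ge0}h_r(x_T)\,t^{-r-\#T},\qquad
\frac{\Delta(x_T)}{\prod_{a\in T}(t-x_a)}=\sum_{a\in T}\pm\frac{\Delta(x_{T-a})}{t-x_a}.
\end{equation}

\subsection{Tanisaki quotients}
By the first congruence in \eqref{eq:congruences}, Tanisaki's generators for $\III_\lambda$ can be rewritten as
\begin{equation}
\label{eq:tanisaki}
\III_\lambda=I_n+\big(h_r(x_T)\,:\,1\le j\le n,\ \#T=j,\ r>D_j(\lambda)-j\big).
\end{equation}
In particular, $\III_\lambda\subseteq\III_\mu$ when $\lambda\trianglelefteq\mu$.

For a partition $\kappa$ of any size, cut $[\,|\kappa|\,]$ into consecutive intervals $C_1,C_2,\dots$ of sizes $\kappa'_1,\kappa'_2,\dots$. The {\em Specht polynomial} of $\kappa$ is
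$\Delta_\kappa:=\prod_i\Delta(x_{C_i})$, of degree $b(\kappa)$. We write $\grFrob$ for the graded Frobenius characteristic and $\omega$ for the involution $s_\lambda\mapsto s_{\lambda'}$.

\begin{theorem}[\cite{BG,DP,GP,Tanisaki}]
\label{thm:tanisaki}
For $\lambda\vdash n$ we have
\[
\dim R_\lambda=\frac{n!}{\lambda_1!\lambda_2!\cdots},\qquad \grFrob(R_\lambda;q)=\widetilde H_\lambda(\xx;q),\qquad \Delta_\lambda\notin\III_\lambda .
\]
The functions $\widetilde H_\lambda(\xx;q)$ are linearly independent over $\QQ(q)$.
\end{theorem}

\section{The spaces $SH_n$ and $A_n$}
\label{sec:SH}

The only facts about $SH_n$ that we import are the following.

\begin{theorem}[Rhoades--Wilson \cite{RW}]
\label{thm:RW}
Equation~\eqref{eq:generation} holds, and $\dim SH_n$ is the number of ordered set partitions of $[n]$.
\end{theorem}

Sorting ordered set partitions by their block sizes gives
\begin{equation}
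\label{eq:dimension}
\dim SH_n=\sum_{\alpha\models n}\dim R_{\lambda(\alpha)} .
\end{equation}

The operators $d_i$ commute with $\symm_n$, so every element of $A_n$ is alternating. The form $d_K\delta_n$ has bosonic degree $\binom n2-\sum_{i\in K}i$ and fermionic degree $\#K$. Let $A_{n,d}$ be the part of $A_n$ of bosonic degree $d$, and define
\begin{equation}
N_d:=\sum_{e\le d}S\odot A_{n,e},\qquad \gr\,SH_n:=\bigoplus_d N_d/N_{d-1}.
\end{equation}
The submodules $N_d$ are $\symm_n$-stable, and they exhaust $SH_n$ by Theorem~\ref{thm:RW}.

\section{The spaces $\MMM_j$ of witness polynomials}
\label{sec:Witness}

Throughout this section we fix $1\le k\le n$ and put $c:=n-k$. We write $A$ for the part of $A_n$ of fermionic degree $c$. The goal is Lemma~\ref{lem:equality}.

\subsection{Witness polynomials}
For $G=\sum_ag_at^a\in A[t]$ and $T\subseteq[n]$, let $G[T]\in SH_n$ be the coefficient of $t^{-1}$ in $\prod_{i\in T}(t-x_i)^{-1}\odot G$. Thus $G[\varnothing]=0$, and for $T\neq\varnothing$
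\begin{equation}
\label{eq:GT}
G[T]=\sum_a h_{a-\#T+1}(x_T)\odot g_a .
\end{equation}
For $i\in T$ and $w\in\symm_n$, the definition gives
\begin{equation}
\label{eq:recursion}
(tG)[T]=x_i\odot G[T]+G[T-i],\qquad w\cdot G[T]=\sign(w)\,G[w(T)].
\end{equation}

\begin{definition}
For $0\le j\le n$, the space of {\em witness polynomials} of order $j$ is
\[
\MMM_j:=\{G\in A[t]\,:\,G[T]=0\text{ whenever }\#T\le j\}.
\]
For $D\ge0$, let $F_{j,D}\subseteq A$ be the space of coefficients of $t^D$ in the elements of $\MMM_j$ of $t$-degree at most $D$.
\end{definition}

For example, when $n=3$ and $c=1$ one has $x_i^2\odot d_1\delta_3+x_i\odot d_2\delta_3=0$ for all $i$. Hence $(d_1\delta_3)t^2+(d_2\delta_3)t\in\MMM_1$ and $d_1\delta_3\in F_{1,2}$.

By \eqref{eq:recursion}, the space $\MMM_j$ is closed under multiplication by $t$. It is also graded, if $t$ is given bosonic degree $-1$. Filtering $A[t]$ by $t$-degree gives
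\begin{equation}
\label{eq:codim}
\dim A[t]/\MMM_j=\sum_{D\ge0}\dim A/F_{j,D}.
\end{equation}
Membership in $F_{j,D}$ has two consequences.

\begin{lemma}
\label{lem:consequences}
Let $1\le j\le n$ and $g\in F_{j,D}$.
\begin{enumerate}
\item If $g$ is homogeneous of bosonic degree $d$, then $h_r(x_T)\odot g\in N_{d-1}$ whenever $\#T=j$ and $r>D-j$.
\item If $\lambda\vdash n$ satisfies $D_j(\lambda)>D$, then $\Delta_\lambda\odot g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $G=gt^D+\sum_{a<D}g_at^a\in\MMM_j$.

For (1) we may take $G$ homogeneous, so that each $g_a$ has bosonic degree less than $d$. By \eqref{eq:GT}, the equation $(t^{r+j-1-D}G)[T]=0$ expresses $h_r(x_T)\odot g$ as an element of $\sum_{a<D}S\odot g_a$.

For (2), let $C_1,\dots,C_s$ be the first $s=\min(j,\lambda_1)$ intervals in the definition of $\Delta_\lambda$, and consider the series
\[
\prod_{i=1}^s\frac{\Delta(x_{C_i})}{\prod_{a\in C_i}(t-x_a)}\odot G .
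\]
By \eqref{eq:partial-fractions}, it is an $S$-linear combination of series $\prod_{a\in T}(t-x_a)^{-1}\odot G$ with $\#T=s$. These contain no negative powers of $t$, since $(t^eG)[T]=0$ for all $e\ge0$. On the other hand, the coefficient of the negative power $t^{D-D_j(\lambda)}$ is $\prod_{i\le s}\Delta(x_{C_i})\odot g$. This coefficient must vanish, and so does $\Delta_\lambda\odot g$.
\end{proof}

\subsection{Upper bound by antisymmetrization}
Let $\varepsilon_j:=\sum_{w\in\symm_j\times\symm_{n-j}}\sign(w)\,w$, and let $SR_n^{(j)}$ be the quotient of $SR_n$ by the ideal $(x_a-x_b:a,b\in[j])$.

\begin{lemma}
\label{lem:antisymmetrization}
For $1\le j\le n$, the part of $\varepsilon_j\cdot SR_n^{(j)}$ of fermionic degree $c$ has dimension at most $k\binom{n-j}{k-1}$.
\end{lemma}

\begin{proof}
Put $m:=n-j$ and $\overline\Omega:=\Omega_n/(x_a-x_b:a,b\in[j])$. Let $y$ be the common image of $x_1,\dots,x_j$, and let $\Theta:=\theta_1\cdots\theta_n$. Applying operators to $\Theta$ gives a bijection
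\[
\FF[y,x_{j+1},\dots,x_n]\otimes\wedge\{\partial^\theta_1,\dots,\partial^\theta_n\}\longrightarrow\overline\Omega ,
\]
which carries the $\symm_j\times\symm_m$-invariants onto $\varepsilon_j\cdot\overline\Omega$.

The $\symm_j$-invariants of $\wedge\{\partial_1^\theta,\dots,\partial_j^\theta\}$ are spanned by $1$ and $\iota:=\partial^\theta_1+\dots+\partial^\theta_j$. Apply Solomon's theorem to the last $m$ variables. It shows that the $\symm_j\times\symm_m$-invariants are generated over $B:=\FF[y]\otimes\FF[x_{j+1},\dots,x_n]^{\symm_m}$ by the anticommuting operators $\iota$ and
\[
\iota_r:=y^r\iota+\sum_{i>j}x_i^r\partial_i^\theta=\sum_{i=1}^nx_i^r\partial^\theta_i\qquad(0\le r<m).
\]
Fermionic degree $c$ corresponds to products of $k$ of these operators.

Write $\equiv$ for congruence modulo the image of $SI_n$ in $\overline\Omega$. By \eqref{eq:congruences} we have $e_r(x_{j+1},\dots,x_n)\equiv(-1)^r\binom{j+r-1}{r}y^r$. Hence $y^{m+1}\equiv0$, and every element of $B$ is congruent to a linear combination of $1,y,\dots,y^m$. If $m=0$, the only possible spanning element is $\iota\Theta$, which occurs for $k=1$, and the bound holds.

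Suppose $m\ge1$, and replace the generator $\iota$ by $\iota_*:=\iota-\frac jn\iota_0$. Multiplication by $\pi_s$ kills $\Theta$ and satisfies
\[
\pi_s\iota_r+\iota_r\pi_s=p_{r+s},\qquad \pi_s\iota_*+\iota_*\pi_s=jy^s-\tfrac jnp_s ,
\]
where $p_0=n$ and $p_r\equiv0$ for $r>0$. If $W$ is a product of operators from $\{\iota_*,\iota_1,\dots,\iota_{m-1}\}$, then
\[
0\equiv\pi_0\,\iota_0W\Theta\equiv n\,W\Theta .
\]
If $W$ is a product of operators from $\{\iota_1,\dots,\iota_{m-1}\}$, then
\[
0\equiv\pi_1\,\iota_0\iota_*W\Theta\equiv-jy\,\iota_0W\Theta .
\]
Our space is therefore spanned by the elements $\iota_0W\Theta$ and $y^a\iota_0\iota_*W'\Theta$. Here $0\le a\le m$, and $W$ and $W'$ are increasing products of $k-1$ and $k-2$ of the operators $\iota_1,\dots,\iota_{m-1}$, respectively. The number of these elements is
\[
\binom{m-1}{k-1}+(m+1)\binom{m-1}{k-2}=\binom m{k-1}+(k-1)\binom m{k-1}=k\binom m{k-1}.\qedhere
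\]
\end{proof}

\begin{lemma}
\label{lem:upper}
For $1\le j\le n$ we have $\dim A[t]/\MMM_j\le\sum_{\alpha\in\Comp_{n,k}}D_j(\alpha)$.
\end{lemma}

\begin{proof}
Let $T=[j]$. By \eqref{eq:recursion}, the map $G\mapsto G[T]$ on $\MMM_{j-1}$ has kernel $\MMM_j$, and its values are alternating under $\symm_j\times\symm_{n-j}$. For $a,b\in T$, the same equation gives
\[
(x_a-x_b)\odot G[T]=G[T-b]-G[T-a]=0 .
\]
The elements of $SH_n$ with these two properties form the dual of $\varepsilon_j\cdot SR_n^{(j)}$. Lemma~\ref{lem:antisymmetrization} and \eqref{eq:count} now give
\[
\dim\MMM_{j-1}/\MMM_j\le k\binom{n-j}{k-1}=\sum_{\alpha\in\Comp_{n,k}}\lambda(\alpha)'_j .
\]
Since $\MMM_0=A[t]$, the lemma follows by summation.
\end{proof}

\subsection{Determinantal functionals}
Let $P:=\FF[x_1,\dots,x_c]$ and $\Lambda:=P^{\symm_c}$, and write $\Sym f:=\sum_{w\in\symm_c}w\cdot f$. For $f\in P$, define $\varphi_f\in A^*$ by
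\begin{equation}
\label{eq:phi}
\varphi_f(g):=\big\langle\, \Delta(x_{c+1},\dots,x_n)\, f\,\theta_1\cdots\theta_c,\ g\,\big\rangle .
\end{equation}
If $f$ is homogeneous, then $\varphi_f$ vanishes outside bosonic degree $\binom k2+\deg f$.

For $K=\{i_1<\dots<i_c\}\subseteq[n-1]$, define a partition $\tau(K)$ by $\tau(K)_a:=k-1+a-i_a$. This is a bijection from $c$-element subsets of $[n-1]$ to partitions with at most $c$ parts, each at most $k-1$. Finally, put
\[
Q(t):=\sum_{s=0}^kh_s(x_1,\dots,x_c)\,t^{k-s}.
\]

\begin{lemma}
\label{lem:pairing}
Let $f\in P$.
\begin{enumerate}
\item Up to a nonzero scalar independent of $f$, the number $\varphi_f(d_K\delta_n)$ is the coefficient of the Schur polynomial $s_{\tau(K)}$ in $\Sym f$. Consequently $\dim A=\binom{n-1}{k-1}$, and $f\mapsto\varphi_f$ maps $\Lambda$ onto $A^*$.
\item If $f$ lies in the ideal $\mathfrak q:=(Q(x_1),\dots,Q(x_c))\subseteq P$, then $\varphi_f=0$.
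\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\theta_1\cdots\theta_c$ in $d_K\delta_n$ is $\pm a_K\odot\delta_n$, where $a_K:=\det(x_b^{i_a})_{a,b=1}^c$. Hence
\begin{equation}
\label{eq:phi-explicit}
\varphi_f(d_K\delta_n)=\pm\big\langle \Delta(x_{c+1},\dots,x_n)\,f\,a_K,\ \delta_n\big\rangle .
\end{equation}
Since $a_K$ and $\delta_n$ are alternating under $\symm_c$, we may replace $f$ by $\Sym f/c!$.

A monomial pairs nontrivially with $\delta_n$ exactly when its exponents are a rearrangement of $0,1,\dots,n-1$. The factor $\Delta(x_{c+1},\dots,x_n)$ uses the exponents $0,\dots,k-1$. So \eqref{eq:phi-explicit} is a nonzero multiple of the coefficient of $x_1^kx_2^{k+1}\cdots x_c^{n-1}$ in $a_K\,\Sym f$. Expanding $a_K$ shows that this coefficient is the Hall inner product of any symmetric function lifting $\Sym f$ with
\[
\det(h_{k+b-1-i_a})=\det(h_{\tau(K)_a-a+b})=s_{\tau(K)} .
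\]
This proves (1).

For (2), equation \eqref{eq:congruences} gives $Q(t)\equiv\prod_{l>c}(t-x_l)$ modulo $I_n$. For $a\le c$, the determinant $a_K$ is divisible by $x_a\prod_{l\in[c]-a}(x_a-x_l)$. Thus $Q(x_a)a_K\in I_n$, again by \eqref{eq:congruences}. Since $I_n$ annihilates $\delta_n$, we are done.
\end{proof}

\begin{lemma}
\label{lem:basis}
There are homogeneous polynomials $f_\alpha\in P$ of degree $\coinv(\alpha)$, for $\alpha\in\Comp_{n,k}$, such that the functionals
\[
\varphi_\alpha:=\varphi_{\Delta_\kappa^2f_\alpha},\qquad\text{where }\kappa=\overline{\lambda(\alpha)},
\]
form a basis of $A^*$.
\end{lemma}

\begin{proof}
We filter $\Lambda$ by vanishing on diagonals, as in \cite{SF}, and then reduce each layer using $\mathfrak q$.

Let $\kappa\vdash c$ have $\ell$ parts, and let $C_1,C_2,\dots$ be the intervals defining $\Delta_\kappa$. Let $P_\kappa\subseteq P$ consist of the polynomials which are symmetric in each $x_{C_i}$. For $f\in P_\kappa$, let $f(v)$ be the result of substituting $v_1,\dots,v_{\kappa'_i}$ for the variables $x_{C_i}$, for every $i$. The map $f\mapsto f(v)$ sends $P_\kappa$ onto the ring $\Lambda_\kappa\subseteq\FF[v_1,\dots,v_\ell]$ of polynomials symmetric in each set of variables $v_l$ with equal $\kappa_l$. Indeed, $\Lambda_\kappa$ is generated by the power sums in the initial segments $v_1,\dots,v_{\kappa'_i}$. It is a polynomial ring of dimension $\ell$ with Hilbert series $1/\prod_i(q)_{m_i(\kappa)}$.

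For $\mu\vdash c$, let $\ev_\mu$ be the specialization of $\Lambda$ which sets $\mu_l$ of the variables equal to $v_l$, for each $l$. A term of $\ev_\mu\Sym(\Delta_\kappa^2f)$ vanishes unless every $C_i$ receives distinct values. In that case $v_1,\dots,v_s$ are used at most $\sum_i\min(s,\kappa'_i)=\kappa_1+\dots+\kappa_s$ times, so $\mu\trianglelefteq\kappa$. If $\mu=\kappa$, equality holds for every $s$, so $C_i$ receives exactly $v_1,\dots,v_{\kappa'_i}$. Thus for $f\in P_\kappa$,
\begin{equation}
\label{eq:triangular}
\ev_\mu\Sym(\Delta_\kappa^2f)=0\quad\text{unless }\mu\trianglelefteq\kappa,\qquad
\ev_\kappa\Sym(\Delta_\kappa^2f)=\gamma_\kappa\,\Delta^2_\kappa(v)\,f(v),
\end{equation}
where $\gamma_\kappa$ is a positive integer.

Fix a total order $<$ on partitions of $c$ which refines dominance, and put
\[
\JJJ_\kappa:=\bigcap_{\mu>\kappa}\ker\ev_\mu,\qquad \JJJ^-_\kappa:=\JJJ_\kappa\cap\ker\ev_\kappa .
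\]
These ideals filter $\Lambda$, and the smallest $\JJJ_\kappa^-$ is zero because $\ev_{(1^c)}$ is injective. By \eqref{eq:triangular}, the layer $\JJJ_\kappa/\JJJ_\kappa^-\cong\ev_\kappa(\JJJ_\kappa)$ contains $\Delta_\kappa^2(v)\Lambda_\kappa$. By \eqref{eq:hall}, these subspaces already account for the Hilbert series of $\Lambda$. Hence we have a linear isomorphism
\begin{equation}
\label{eq:layer}
\Lambda_\kappa\longrightarrow\JJJ_\kappa/\JJJ_\kappa^-,\qquad f(v)\longmapsto\Sym(\Delta_\kappa^2f)\qquad(f\in P_\kappa).
\end{equation}

Let $L_\kappa$ be the image of $\JJJ_\kappa$ in $A^*$, modulo the image of $\JJJ_\kappa^-$. It is a quotient of $\Lambda_\kappa$ by \eqref{eq:layer}. Take a nonempty $C\subseteq[c]$ and an integer $r\ge0$ with $k-\#C<r\le k$. Multiply the second identity in \eqref{eq:partial-fractions}, for $T=C$, by the polynomial $t^{r+\#C-1-k}Q(t)$. Extracting the coefficient of $t^{-1}$ gives
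\begin{equation}
\label{eq:in-q}
\Delta(x_C)\cdot\sum_{s=0}^rh_s(x_1,\dots,x_c)\,h_{r-s}(x_C)\in\mathfrak q .
\end{equation}
We apply this with $C=C_1$, which has $\ell$ elements, and use Lemma~\ref{lem:pairing}(2). If $\ell>k$, the choice $r=0$ shows that $L_\kappa=0$. If $\ell\le k$, we find that $L_\kappa$ is a quotient of
\begin{equation}
\label{eq:ci}
\Lambda_\kappa/(\eta_{k-\ell+1},\dots,\eta_k),\qquad\text{where}\qquad\sum_{r\ge0}\eta_rt^r=\prod_{l=1}^\ell(1-v_lt)^{-\kappa_l-1}.
\end{equation}

We claim that the only common zero of $\eta_{k-\ell+1},\dots,\eta_k$ over $\overline\FF$ is $v=0$. At a common zero,
\[
\Big(\sum_{r=0}^{k-\ell}\eta_rt^r\Big)\prod_{l=1}^\ell(1-v_lt)^{\kappa_l+1}\equiv1\pmod{t^{k+1}} .
\]
The left side has the form $\prod_i(1-\zeta_it)^{n_i}$, with at most $k$ distinct nonzero $\zeta_i$ and positive integers $n_i$. Taking logarithms gives $\sum_in_i\zeta_i^s=0$ for $1\le s\le k$. By the Vandermonde determinant there can be no $\zeta_i$ at all, which proves the claim.

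The $\eta_r$ in \eqref{eq:ci} therefore form a regular sequence, and the quotient has Hilbert series
\[
\frac{(q)_k}{(q)_{k-\ell}\prod_i(q)_{m_i(\kappa)}} .
\]
By \eqref{eq:macmahon}, this is $\sum q^{\coinv(\alpha)}$ over the $\alpha\in\Comp_{n,k}$ with $\overline{\lambda(\alpha)}=\kappa$. Choose the $f_\alpha\in P_\kappa$ to lift a homogeneous basis of \eqref{eq:ci}. The resulting $\varphi_\alpha$ span every $L_\kappa$, so they span $A^*$. There are $\binom{n-1}{k-1}=\dim A$ of them, so they form a basis.
\end{proof}

If $\lambda=\lambda(\alpha)$, then $\Delta(x_{c+1},\dots,x_n)\Delta_{\bar\lambda}$ is obtained from $\Delta_\lambda$ by permuting variables. Since the elements of $A$ are alternating, \eqref{eq:phi} shows that for $g\in A$,
\begin{equation}
\label{eq:detect}
\Delta_{\lambda(\alpha)}\odot g=0\quad\Longrightarrow\quad\varphi_\alpha(g)=0 .
\end{equation}

\subsection{Lower bound}
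Let $\{g_\alpha:\alpha\in\Comp_{n,k}\}$ be the basis of $A$ dual to $\{\varphi_\alpha\}$. The form $g_\alpha$ is homogeneous of bosonic degree $\deg(\alpha)$.

\begin{lemma}
\label{lem:equality}
For $1\le j\le n$ and $D\ge0$ we have
\[
F_{j,D}=\spn\{g_\alpha\,:\,\alpha\in\Comp_{n,k},\ D_j(\alpha)\le D\}.
\]
\end{lemma}

\begin{proof}
Let $g\in F_{j,D}$. If $D_j(\alpha)>D$, then $\varphi_\alpha(g)=0$ by Lemma~\ref{lem:consequences}(2) and \eqref{eq:detect}. So the left side is contained in the right side. Together with \eqref{eq:codim} and Lemma~\ref{lem:upper}, this yields
\[
\sum_\alpha D_j(\alpha)=\sum_{D\ge0}\#\{\alpha:D_j(\alpha)>D\}\le\sum_{D\ge0}\dim A/F_{j,D}=\dim A[t]/\MMM_j\le\sum_\alpha D_j(\alpha).
\]
The first inequality holds term by term, so it is an equality for every $D$.
\end{proof}

\section{Main Results}
\label{sec:Main}

Letting $k$ vary in Section~\ref{sec:Witness} gives a basis $\{g_\alpha:\alpha\models n\}$ of $A_n$. Let $\bar g_\alpha$ be the class of $g_\alpha$ in $N_{\deg(\alpha)}/N_{\deg(\alpha)-1}$.

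\begin{theorem}
\label{thm:splitting}
The maps $f\mapsto f\odot\bar g_\alpha$ induce an $S$-linear, $\symm_n$-equivariant isomorphism
\[
\bigoplus_{\alpha\models n}R_{\lambda(\alpha)}\otimes\sign\ \xrightarrow{\ \sim\ }\ \gr\,SH_n .
\]
Furthermore, $\Delta_\lambda\odot g_\alpha=0$ unless $\lambda(\alpha)\trianglelefteq\lambda$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:equality} gives $g_\alpha\in F_{j,D_j(\alpha)}$ for all $j$. The ideal $I_n$ annihilates $SH_n$, so Lemma~\ref{lem:consequences}(1) and \eqref{eq:tanisaki} show that $\III_{\lambda(\alpha)}$ annihilates $\bar g_\alpha$. The map is therefore well defined. It is equivariant because $g_\alpha$ is alternating, and surjective because the $g_\alpha$ form a homogeneous basis of $A_n$. By \eqref{eq:dimension} it is bijective.

If $\lambda(\alpha)\trianglelefteq\lambda$ fails, then $D_j(\lambda)>D_j(\alpha)$ for some $j$, and Lemma~\ref{lem:consequences}(2) applies.
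\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The filtration in Theorem~\ref{thm:A} refines the filtration by the $N_d$. By Theorem~\ref{thm:splitting}, its quotient indexed by $\alpha$ is the direct summand $S\odot\bar g_\alpha\cong R_{\lambda(\alpha)}\otimes\sign$.
\end{proof}

Since the action $\odot$ lowers degrees, taking characters in Theorem~\ref{thm:splitting} recovers \eqref{eq:HL}. The theorem also has the following consequences.

\begin{corollary}
\label{cor:consequences}
\begin{enumerate}
\item The ring $SR_n$ has a filtration by bigraded, $\symm_n$-stable $S$-submodules whose quotients are the sign-twisted duals of the $R_{\lambda(\alpha)}$, one for each $\alpha\models n$.
\item If $\mathcal B_\lambda\subseteq S$ descends to a basis of $R_\lambda$ for each $\lambda$, then $\{f\odot g_\alpha:\alpha\models n,\ f\in\mathcal B_{\lambda(\alpha)}\}$ is a basis of $SH_n$.
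\item The kernel of $S\otimes A_n\to SH_n$ is generated by $I_n\otimes A_n$ and the relations $G[T]=0$ for $G\in\MMM_{\#T}$, taken over all fermionic degrees.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the dual of Theorem~\ref{thm:A}, and (2) is immediate from Theorem~\ref{thm:splitting}. For (3), the listed relations are the only ones used to show that $\III_{\lambda(\alpha)}$ annihilates $\bar g_\alpha$. The module they define therefore has dimension at most $\sum_\alpha\dim R_{\lambda(\alpha)}$, and it surjects onto $SH_n$.
\end{proof}

We now return to the generators $d_K\delta_n$.

\begin{theorem}
\label{thm:chain}
Suppose that $c\le5$ or $c\ge n-2$. List the $c$-element subsets of $[n-1]$ in any order along which their sums weakly decrease. Then they can be matched bijectively with $\Comp_{n,n-c}$ so that the quotients \eqref{eq:quotients} have the corresponding Tanisaki ideals as annihilators. In particular, Swanson's Question has a positive answer for $n\le8$.
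\end{theorem}

\begin{proof}
Put $k=n-c$. Removing the first column identifies partitions of $n$ with $k$ parts with partitions of $c$ with at most $k$ parts. Under our hypothesis these are totally ordered by dominance.

Let $U$ be the part of $A_n$ of bosonic degree $d$ and fermionic degree $c$. For $\lambda\vdash n$ with $k$ parts, let $U_\lambda$ be the span of the $g_\alpha\in U$ with $\lambda(\alpha)\trianglerighteq\lambda$. These subspaces form a chain, and $\III_\lambda\odot U_\lambda\subseteq N_{d-1}$.

Let $u_1,u_2,\dots$ be the forms $d_K\delta_n$ lying in $U$, in the given order. Any two flags in $U$ have a common adapted basis. So there are $u'_i\in u_i+\spn\{u_1,\dots,u_{i-1}\}$ such that each $U_\lambda$ is spanned by some of the $u'_i$. Let $\mu^{(i)}$ be the largest $\lambda$ with $u'_i\in U_\lambda$. Comparing the dimensions of the $U_\lambda$ shows that the $\mu^{(i)}$ are a rearrangement of the $\lambda(\alpha)$ with $g_\alpha\in U$.

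The quotient \eqref{eq:quotients} belonging to $u_i$ is generated by $u_i'$, so it is annihilated by $\III_{\mu^{(i)}}$. By Theorem~\ref{thm:splitting}, the dimensions of these quotients add up to $\sum_i\dim R_{\mu^{(i)}}$. Hence each annihilator is exactly $\III_{\mu^{(i)}}$. Finally, different fermionic degrees do not interact, and for $n\le 8$ every $c$ satisfies the hypothesis.
\end{proof}

\section{A counterexample}
\label{sec:Counter}

In this section $n=15$, $k=3$, and $c=12$. Let $U$ be the part of $A_{15}$ of bosonic degree $21$ and fermionic degree $12$. If $K=[14]-\{a,b\}$ with $a<b$, then $d_K\delta_{15}$ has bosonic degree $a+b$, and $\tau(K)'=(b-2,a-1)$. So $U$ is spanned by four forms $d_K\delta_{15}$, with
\begin{equation}
\label{eq:four}
\tau(K)'=(12,6),\quad(11,7),\quad(10,8),\quad(9,9).
\end{equation}
A composition $\alpha\in\Comp_{15,3}$ has $\deg(\alpha)=21$ exactly when $2b(\overline{\lambda(\alpha)})+\coinv(\alpha)=18$. There are four such compositions, and their sorted partitions are
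\begin{equation}
\label{eq:types}
(7,4,4),\quad(6,6,3),\quad(7,5,3),\quad(7,5,3).
\end{equation}
The first two are incomparable in dominance order, and both lie strictly below $(7,5,3)$.

\begin{lemma}
\label{lem:rank-one}
Let $\lambda$ be $(7,4,4)$ or $(6,6,3)$. The map $g\mapsto\Delta_\lambda\odot g$ has rank one on $U$, and it is nonzero on each of the four forms $d_K\delta_{15}\in U$.
\end{lemma}

\begin{proof}
By \eqref{eq:types} and Theorem~\ref{thm:splitting}, the map kills three of the four $g_\alpha\in U$, so its rank is at most one. Let $f:=\Delta_{\bar\lambda}^2$, a polynomial of degree $18$. As in \eqref{eq:detect}, if $\Delta_\lambda\odot g=0$ then $\varphi_f(g)=0$. By Lemma~\ref{lem:pairing}(1), it suffices to show that $s_{\tau(K)}$ occurs in $\Sym f$ for each of the four shapes in \eqref{eq:four}.

Suppose $f$ involves the first $r$ variables. By inclusion--exclusion, the sum of $f(x_{\gamma(1)},\dots,x_{\gamma(r)})$ over all injections $\gamma:[r]\to[N]$ is a polynomial $\Phi(p_0,p_1,p_2,\dots)$ in the power sums of $x_1,\dots,x_N$. Here $p_0=N$, and $\Phi$ does not depend on $N$. The symmetric function
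\[
\Phi(12,p_1,p_2,\dots)=\sum_\tau c_\tau s_\tau
\]
restricts in twelve variables to a positive multiple of $\Sym f$. We must show that $c_\tau\ne0$ for our four shapes.

Write $w^{\underline s}:=w(w-1)\cdots(w-s+1)$. Substituting $p_i=\sum_{l=1}^3w_lv_l^i$ for all $i\geq 0$ in $\Phi$ gives
\begin{equation}
\label{eq:weighted}
\sum_{\gamma:[r]\to[3]}f(v_{\gamma(1)},\dots,v_{\gamma(r)})\prod_{l=1}^3w_l^{\underline{\#\gamma^{-1}(l)}} .
\end{equation}
This is clear for nonnegative integers $w_l$, so it holds identically in the $w_l$. Choose
\[
(w_1,w_2,w_3)=(-1,-1,14),\qquad (v_1,v_2,v_3)=(1,v,0).
\]
Then $p_0=12$ and $p_i=-1-v^i$ for $i>0$. For $|\tau|=18$, this substitution sends $s_\tau$ to $s_{\tau'}(1,v)$. By the bialternant formula, if $\tau'=(18-i,i)$ with $i\le9$, then $c_\tau$ is the coefficient of $v^i$ in the product of $1-v$ with \eqref{eq:weighted}. We need these coefficients for $i=6,7,8,9$.

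For $\bar\lambda=(6,3,3)$, the polynomial $f$ is a product of three squared Vandermondes on disjoint triples. A nonzero term of \eqref{eq:weighted} sends each triple bijectively to $[3]$. So $1-v$ times \eqref{eq:weighted} is a nonzero multiple of $v^6(1-v)^7$, and the four coefficients are proportional to
\[
1,\quad-7,\quad21,\quad-35 .
\]

For $\bar\lambda=(5,5,2)$, the polynomial $f$ is a product of squared Vandermondes on two triples and three pairs. Suppose that $a$, $b$, and $e$ of the pairs are sent to $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$, respectively. The fibers of $\gamma$ then have sizes $5-e$, $5-b$, and $2+b+e$. Thus $1-v$ times \eqref{eq:weighted} is a nonzero multiple of $v^4(1-v)^5\Sigma$, where
\[
\Sigma:=\sum_{a+b+e=3}(-1)^{b+e}\,\frac{(5-e)!\,(5-b)!\;12^{\underline{b+e}}}{a!\,b!\,e!}\,(1-v)^{2a}v^{2e}.
\]
Collecting the ten terms according to $a$ gives
\begin{align*}
\Sigma/96&=25(1-v)^6-180(1-v)^4(1+v^2)+(1-v)^2(495+792v^2+495v^4)\\
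&\qquad-(550+990v^2+990v^4+550v^6)\\
&=-14\,(15+30v+42v^2+46v^3+42v^4+30v^5+15v^6).
\end{align*}
Therefore $v^4(1-v)^5\Sigma$ is a nonzero multiple of
\[
15v^4-45v^5+42v^6-14v^7+7v^8-5v^9+\cdots .
\]
The four coefficients are proportional to $42,-14,7,-5$. None of the eight coefficients vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the subsets of $[14]$ are ordered so that the quotient \eqref{eq:quotients} belonging to each $K$ has annihilator $\III_{\mu(K)}$, for some $\mu(K)\vdash15$. We do not assume that the order respects degrees. The quotient belonging to $K$ has character
\[
q^{d}z^{\#K}\cdot\omega\widetilde H_{\mu(K)}(\xx;q^{-1}),
\]
where $d$ is the bosonic degree of $d_K\delta_{15}$. These characters add up to \eqref{eq:HL}. The Hall--Littlewood functions are linearly independent, so in each bidegree the $\mu(K)$ are a rearrangement of the $\lambda(\alpha)$. In particular, the four subsets with $d_K\delta_{15}\in U$ receive the partitions \eqref{eq:types}.

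Let $K$ be the earliest of these four subsets. Choose $\lambda\in\{(7,4,4),(6,6,3)\}$ different from $\mu(K)$. Then $\lambda=\mu(K')$ for a later subset $K'$ among the four. By Lemma~\ref{lem:rank-one}, the form $\Delta_\lambda\odot d_{K'}\delta_{15}$ is a scalar multiple of $\Delta_\lambda\odot d_K\delta_{15}$. Hence $\Delta_\lambda$ annihilates the quotient belonging to $K'$, that is, $\Delta_\lambda\in\III_\lambda$. This contradicts Theorem~\ref{thm:tanisaki}.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

The Hall--Littlewood expansion \eqref{eq:HL} comes from a filtration of $SH_n$ for every $n$, but that filtration cannot always be built from the forms $d_K\delta_n$. These forms suffice for $n\le8$ and fail for $n=15$. We have not decided the other individual values of $n$.

\begin{problem}
Find the smallest $n$ for which no ordering of the forms $d_K\delta_n$ gives a filtration by Tanisaki quotients.
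\end{problem}

The spaces $\MMM_j$ and Lemma~\ref{lem:consequences} make sense for any graded $\symm_n$-equivariant $S/I_n$-module generated by alternating elements. Apart from the dimension count, only Lemmas~\ref{lem:antisymmetrization}, \ref{lem:pairing}, and~\ref{lem:basis} are particular to superspace. Haiman's Operator Theorem \cite{Haiman} implies that the space of diagonal harmonics is such a module under differentiation in one set of variables.

\begin{problem}
Does the space of diagonal harmonics have a filtration by sign-twisted Tanisaki quotients indexed by Dyck paths?
\end{problem}

\end{document}
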